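\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{restated}[1]{\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\N}{\mathbb{N}}

\title{Directed Steiner Network with Connectivity Demands:\\ Polynomial Time for Fixed Total Demand (and Tight Planar Bounds)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Directed Steiner Network with Demands} (DSND) we are given an edge-weighted directed graph on $n$ vertices and $k$ triples $(s_i,t_i,d_i)$. We must buy copies of edges, as cheaply as possible, so that for every $i$ there are $d_i$ edge-disjoint $s_i\leadsto t_i$ paths. When every $d_i$ is $1$, Feldman and Ruhl [FOCS '99; SICOMP '06] proved that the problem is polynomial-time solvable for each fixed $k$. For higher connectivity, the analogous question was open already for two terminals joined by two paths in each direction. We answer it for all demands. Let $D=\sum_i d_i$ and $d=\max_i d_i$.
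\begin{itemize}
\item Our main result is an $f(k,D)\cdot n^{O(kD)}$ algorithm for DSND on arbitrary directed graphs. In particular, the problem is polynomial-time solvable whenever the total demand is fixed.
\item On planar directed graphs we improve the running time to $f(k,d)\cdot n^{O(kd)}$.
\item The planar exponent is tight in both parameters: an $f(k,d)\cdot n^{o(kd)}$ algorithm, even on planar acyclic graphs, would solve $p$-\textsc{Clique} in time $f'(p)\cdot n^{o(p)}$.
\end{itemize}
The algorithms are deterministic and allow arbitrary nondecreasing subadditive edge costs. They rest on two structural results: a minimal solution has cutwidth $O(kD)$, and a planar minimal solution has treewidth $O(kd)$.
\end{abstract}

\section{Introduction}

The \textsc{Directed Steiner Network} (DSN) problem asks for a cheapest subgraph of a directed graph that contains an $s_i\leadsto t_i$ path for each of $k$ given pairs. Its best known special case is \textsc{Strongly Connected Steiner Subgraph} (SCSS), in which all terminals must reach one another. Both problems are NP-hard, and even a constant number of terminals does not make them easy. In an undirected Steiner forest one can guess the few branching vertices and join them by shortest paths. In a directed solution, two paths may meet and separate arbitrarily often in order to share expensive edges.

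A network with only one path per pair survives no failure and carries only one unit of traffic. It is therefore natural to ask for several paths per pair. We study this in the model where an edge may be installed more than once, and each copy is paid for.

\begin{center}
\noindent\framebox{\begin{minipage}{6in}
\textbf{\textsc{Directed Steiner Network with Demands}} (DSND)\\
\emph{Input}: A directed graph $G=(V,E)$, a cost function $c_e:\N\to\mathbb{Q}_{\ge0}$ for each edge $e$, and $k$ triples $(s_i,t_i,d_i)$, where $s_i\neq t_i$ are vertices and $d_i$ is a positive integer.\\
\emph{Task}: Find $x\in\N^E$ minimizing $\sum_e c_e(x(e))$ such that, for each $i\in[k]$, the multigraph with $x(e)$ copies of every edge $e$ has $d_i$ edge-disjoint $s_i\leadsto t_i$ paths.
\end{minipage}}
\end{center}

Paths of different pairs may use the same copy of an edge. We assume that $c_e(0)=0$, that $c_e$ is nondecreasing, and that $c_e(a+b)\le c_e(a)+c_e(b)$. The main example is \emph{linear} cost, $c_e(a)=w_e\,a$. Another is $c_e(a)=w_e\lceil a/u_e\rceil$, where one copy of $e$ provides capacity $u_e$. Throughout the paper
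\[
n=|V|,\qquad D=\sum_{i}d_i,\qquad d=\max_i d_i .
\]
The graph $G$ has no loops or parallel edges, and running times count additions and comparisons of costs as single steps. DSN is the case $d=1$.

\subsection{Previous work}

Li, McCormick and Simchi-Levi~\cite{LMS} solved DSN for two pairs. Feldman and Ruhl~\cite{FR} solved it for every fixed $k$, in time $n^{O(k)}$, by means of a token game. Feldmann and Marx~\cite{FM} explained this result structurally by showing that minimal solutions have cutwidth $O(k)$. They also gave a dynamic program for solutions of bounded treewidth. Chitnis, Feldmann, Hajiaghayi and Marx~\cite{CFHM} determined the effect of planarity: the exponent drops to $O(\sqrt{k})$ for SCSS, whereas DSN with $O(k)$ pairs on planar acyclic graphs is already as hard as $k$-\textsc{Clique}.

Much less was known for $d\ge2$. Chitnis, Esfandiari, Hajiaghayi, Khandekar, Kortsarz and Seddighin~\cite{CEHKKS} studied the problem $2$-SCSS-$(k_1,k_2)$, which is DSND with linear costs and the two triples $(s,t,k_1)$ and $(t,s,k_2)$. For $k_2=1$ they gave an $n^{O(k_1)}$ algorithm and a matching conditional lower bound. The case $k_1,k_2\ge2$ was left open and, to our knowledge, has remained open even for $k_1=k_2=2$. Cheriyan, Laekhanukit, Naves and Vetta~\cite{CLNV} gave a polynomial-time algorithm for rooted problems with bounded total demand on \emph{acyclic} graphs.

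Cycles are the obstacle. For $d=1$, each strongly connected part of a minimal solution is the union of an in-arborescence and an out-arborescence. The structural arguments of~\cite{FR,FM,CFHM} use this description, which fails for higher connectivity.

\subsection{Our results and techniques}

Our main result extends the theorem of Feldman and Ruhl to arbitrary connectivity demands.

\begin{theorem}\label{thm:general}
DSND can be solved in time $2^{O(k^2D\log(d+1))}\cdot n^{O(kD)}$ on arbitrary directed graphs.
\end{theorem}

We single out two special cases. The first answers the question left open in~\cite{CEHKKS}. The second is the higher-connectivity version of SCSS. It follows by placing demands of value $d$ around a cycle through the terminals, since edge-connectivity is transitive.

\begin{corollary}
$2$-SCSS-$(k_1,k_2)$ can be solved in time $((k_1+k_2)n)^{O(k_1+k_2)}$. For fixed $k$ and $d$, one can find in polynomial time a cheapest multiset of edges in which each of $k$ terminals has $d$ edge-disjoint paths to every other terminal.
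\end{corollary}

To prove Theorem~\ref{thm:general}, we describe a minimal solution by its tight cuts. Each pair contributes a chain of tight cuts, and hence one coordinate for each vertex. If we sort the vertices lexicographically by these coordinates, then only $2D$ units of capacity leave any prefix. Flow conservation then limits the capacity entering the prefix. This bounds the cutwidth, with no analysis of how individual paths interact. A short dynamic program finishes the proof. The overall plan, a width bound followed by dynamic programming, is that of Feldmann and Marx~\cite{FM}.

On planar graphs\footnote{A directed graph is called planar if its underlying undirected graph is planar. Treewidth, minors and connected components also refer to the underlying graph.} we obtain a smaller exponent. When all demands are equal, the saving is a factor of $k$.

\begin{theorem}\label{thm:planar}
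DSND can be solved in time $2^{O(k^2d\log(d+1))}\cdot n^{O(kd)}$ on planar directed graphs.
\end{theorem}

Here we assign each edge of a minimal solution to a pair that cannot do without it. We show that any sufficiently large grid minor contains a smaller one whose edges are assigned to disproportionately fewer pairs. Repeating this step leads to a contradiction.

Our third result shows that the product $kd$ is the right exponent.

\begin{theorem}\label{thm:lower}
For all positive integers $g$ and $d$, $(gd)$-\textsc{Clique} reduces in polynomial time to DSND on a planar acyclic graph with $2g+4$ pairs, maximum demand $d$, and linear costs with polynomially bounded integer weights. Consequently, an $f(k,d)\cdot n^{o(kd)}$ algorithm for planar DSND would give an $f'(p)\cdot n^{o(p)}$ algorithm for $p$-\textsc{Clique}.
\end{theorem}

The reduction starts from the planar DSN instance of~\cite{CFHM} and bundles $d$ pairs into one. A small gadget forces the $d$ paths of a bundle to keep their separate roles. Taking $g=1$ shows that the exponent in Theorem~\ref{thm:general} is also tight for every fixed $k\ge6$. We state the lower bound relative to \textsc{Clique} because recent preprints claim to refute the Exponential Time Hypothesis (see~\cite{AfterETH}).

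\medskip\noindent\textbf{Remark:} Two questions are not settled here. First, on general graphs a factor of up to $k$ separates our upper and lower bounds on the exponent. Second, our algorithms do not cover the variant in which each edge may be bought only once. The structural results, Lemmas~\ref{lem:cutwidth} and~\ref{lem:planar}, do hold for that variant, but the dynamic program needs subadditive costs.

\subsection{Further related work}

Minimal multicast networks have been studied in network coding. Langberg, Sprintson and Bruck~\cite{LSB} bounded the number of merging vertices in acyclic networks in terms of the rate and the number of receivers, and showed that no such bound holds when there are cycles. Lemma~\ref{lem:cutwidth} shows that the cutwidth nevertheless stays bounded. Feldmann, Mukherjee and van Leeuwen~\cite{FMvL} studied the parameterized complexity of survivable network design without parallel copies. For $d=1$, Eiben, Knop, Panolan and Such\'y~\cite{EKPS} considered the number of terminals as the parameter, and Galby, Kisfaludi-Bak, Marx and Sharma~\cite{GKMS} classified the demand patterns on planar graphs.

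\section{Algorithm for DSND on general graphs}\label{sec:general}

For $S\subseteq V$, let $\delta^+(S)$ and $\delta^-(S)$ be the sets of edges leaving and entering $S$. For a vector $y$ indexed by edges, write $y(F)=\sum_{e\in F}y(e)$. By Menger's theorem, $x\in\N^E$ is a solution if and only if
\[
x(\delta^+(S))\ge d_i\qquad\text{whenever } s_i\in S \text{ and } t_i\notin S.
\]
A solution is \emph{minimal} if decreasing any positive coordinate makes it infeasible. Costs are nondecreasing, so every feasible instance has a minimal optimum solution. The \emph{support graph} of $x$ has vertex set $V$ and consists of the edges with $x(e)>0$.

For a solution $x$ and each $i\in[k]$, we fix a flow $f_i\le x$ that is the sum of $d_i$ simple $s_i\leadsto t_i$ paths. Flow conservation gives, for every $X\subseteq V$,
\begin{equation}\label{eq:conservation}
f_i(\delta^-(X))\ \le\ f_i(\delta^+(X))+d_i\ \le\ x(\delta^+(X))+d_i .
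\end{equation}

The key to Theorem~\ref{thm:general} is the following lemma.

\begin{lemma}\label{lem:cutwidth}
Let $x$ be a minimal solution. Then $V$ has a linear order in which every prefix $X$ satisfies
\[
x(\delta^+(X))\le 2D\qquad\text{and}\qquad x(\delta^-(X))\le(2k+1)D.
\]
In particular, the support graph of $x$ has cutwidth and treewidth at most $(2k+3)D$.
\end{lemma}

We prove it in Section~\ref{sec:cutwidth}; the width notions are recalled in Appendix~\ref{app:defs}. We first turn a treewidth bound into an algorithm. The recurrence below follows the pattern of Dreyfus and Wagner~\cite{DW}, with flow imbalances as states.

\begin{lemma}\label{lem:dp}
Given an integer $w$ such that the support graph of some optimum solution has treewidth at most $w$, an optimum solution can be found in time $\bigl((2d+1)^k n\bigr)^{O(w+k)}$.
\end{lemma}

\begin{proof}
A \emph{state} is a map $\beta:V\to\{-d,\dots,d\}^k$ that is nonzero on at most $w+2k+1$ vertices. The \emph{target} is the state $\beta^*$ whose $i$-th coordinate equals $d_i$ at $s_i$, equals $-d_i$ at $t_i$, and is zero elsewhere.

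An \emph{item} is a pair $(e,a)$ with $e=(u,v)\in E$ and $a\in\{0,\dots,d\}^k$. Its cost is $c_e(\max_i a_i)$. Its state is $a$ at $u$, $-a$ at $v$, and zero elsewhere. Let $T_1(\beta)$ be the least cost of an item with state $\beta$, or $\infty$ if there is none. For $r=2,\dots,|E|$ let
\[
T_r(\beta)=\min\bigl\{T_{r'}(\beta')+T_{r-r'}(\beta'')\ :\ 1\le r'<r,\ \ \beta',\beta''\text{ are states},\ \ \beta'+\beta''=\beta\bigr\}.
\]
Since $T_1(0)=0$, we have $T_r\le T_{r-1}$. All these values can be computed within the claimed time. We show that $T_{|E|}(\beta^*)$ is the optimum cost.

\medskip\noindent\underline{The table yields a solution.}
If $T_{|E|}(\beta^*)$ is finite, unfolding the recurrence gives a list of $|E|$ items with this total cost whose states sum to $\beta^*$. For each edge $e$, sum over the items $(e,a)$ in the list to define
\[
g_i(e)=\sum a_i,\qquad x(e)=\sum\max_i a_i .
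\]
Then $g_i$ is an integral $s_i$--$t_i$ flow of value $d_i$, and $g_i\le x$. Hence $x$ is a solution. By subadditivity its cost is at most $T_{|E|}(\beta^*)$.

\medskip\noindent\underline{The table reaches the optimum.}
Let $x$ be an optimum solution whose support graph $M$ has treewidth at most $w$. Give each edge $e$ of $M$ the item $(e,(f_1(e),\dots,f_k(e)))$, which costs at most $c_e(x(e))$. For $F\subseteq E(M)$, let $\beta_F$ be the sum of the states of the items of $F$. At most $d_i$ units of $f_i$ enter any vertex, and at most $d_i$ units leave it. Hence all entries of $\beta_F$ lie in $\{-d,\dots,d\}$. Moreover, $\beta_{E(M)}=\beta^*$.

Root a tree decomposition of $M$ of width at most $w$, and assign each edge to one node whose bag contains both its ends. For a node $z$, let $E_z$ be the set of edges assigned to $z$ or to its descendants. We build $E_z$ by adding, one at a time, the sets $E_y$ for the children $y$ of $z$ and the edges assigned to $z$.

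Let $F$ be any set arising in this process, and let $v$ be a non-terminal outside the bag of $z$. Then $F$ contains all or none of the edges of $M$ at $v$, so $\beta_F(v)=0$. Thus $\beta_F$ is a state. Induction along the construction gives $T_{|F|}(\beta_F)\le\sum_{e\in F}c_e(x(e))$ for every nonempty such $F$. For $F=E(M)$, this shows that $T_{|E|}(\beta^*)$ is at most the cost of $x$.
\end{proof}

\begin{restated}{thm:general}
DSND can be solved in time $2^{O(k^2D\log(d+1))}\cdot n^{O(kD)}$ on arbitrary directed graphs.
\end{restated}
\begin{proof}
The instance is feasible exactly when every $s_i$ reaches $t_i$. In that case Lemma~\ref{lem:cutwidth} applies to a minimal optimum solution, and we use Lemma~\ref{lem:dp} with $w=(2k+3)D$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cutwidth}}\label{sec:cutwidth}

Let $M$ be the support graph of $x$. Call a set $S\subseteq V$ \emph{$i$-tight} if $s_i\in S$, $t_i\notin S$ and $x(\delta^+(S))=d_i$. We use three facts.
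\begin{enumerate}
\item[(T1)] Every edge of $M$ leaves an $i$-tight set for some $i$. Otherwise we could remove one copy of it.
\item[(T2)] If $S$ is $i$-tight, then $f_i=x$ on $\delta^+(S)$ and $f_i=0$ on $\delta^-(S)$. Indeed, $f_i(\delta^+(S))-f_i(\delta^-(S))=d_i=x(\delta^+(S))$.
\item[(T3)] The $i$-tight sets are closed under union and intersection. This is the usual consequence of the submodularity of $S\mapsto x(\delta^+(S))$.
\end{enumerate}

\begin{claim}\label{clm:chain}
Let $\mathcal C_i$ be an inclusion-maximal chain of $i$-tight sets. If an edge of $M$ leaves some $i$-tight set, then it leaves a member of $\mathcal C_i$.
\end{claim}
\begin{proof}
Let $(u,v)\in E(M)$ leave the $i$-tight set $S$, and let $\mathcal C_i$ be $S_0\subset S_1\subset\dots\subset S_r$. By (T3) and maximality, $S_0\subseteq S\subseteq S_r$. Let $j$ be the least index with $u\in S_j$. We show that $v\notin S_j$.

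If $j=0$, this follows from $S_0\subseteq S$. Otherwise the set $S_{j-1}\cup(S\cap S_j)$ is $i$-tight, lies between $S_{j-1}$ and $S_j$, and contains $u$. By maximality it equals $S_j$. If $v\in S_j$, then $v\notin S$ forces $v\in S_{j-1}$. In that case $(u,v)$ enters $S_{j-1}$ and leaves $S$, so (T2) gives $0=f_i(u,v)=x(u,v)>0$, a contradiction.
\end{proof}

For a vertex $v$, let $\tau_i(v)$ be the number of members of $\mathcal C_i$ that do not contain $v$. (If there is no $i$-tight set, then $\tau_i\equiv0$.) For any integer $a$, the set $L_i(a)=\{v:\tau_i(v)\le a\}$ is empty, is all of $V$, or is a member of $\mathcal C_i$. Hence
\begin{equation}\label{eq:level}
x(\delta^+(L_i(a)))\le d_i .
\end{equation}
Put $\tau(v)=(\tau_1(v),\dots,\tau_k(v))$. By (T1) and Claim~\ref{clm:chain}, the two ends of any edge of $M$ have different vectors. Order $V$ lexicographically by $\tau$, breaking ties arbitrarily. Let $X$ be a nonempty prefix and let $z$ be its last vertex.

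\medskip\noindent\underline{Edges leaving $X$.}
Let $(u,v)\in E(M)$ leave $X$. Then $\tau(u)\le\tau(z)\le\tau(v)$ lexicographically. Let $i$ be the first coordinate in which $\tau(u)$ and $\tau(v)$ differ. The vector $\tau(z)$ agrees with both of them in all earlier coordinates. Therefore $\tau_i(u)\le\tau_i(z)\le\tau_i(v)$, and at least one of these inequalities is strict. So $(u,v)$ leaves $L_i(\tau_i(z)-1)$ or $L_i(\tau_i(z))$. These sets depend only on $i$ and $z$. Summing~\eqref{eq:level} over the $2k$ sets gives $x(\delta^+(X))\le2D$.

\medskip\noindent\underline{Edges entering $X$.}
By (T1) and (T2), every edge satisfies $x(e)=f_i(e)$ for some $i$. Using~\eqref{eq:conservation},
\[
x(\delta^-(X))\le\sum_{i=1}^k f_i(\delta^-(X))\le\sum_{i=1}^k(2D+d_i)=(2k+1)D.
\]
This proves Lemma~\ref{lem:cutwidth}.\qed

\section{Improved algorithm for DSND on planar graphs}

For planar solutions, the treewidth bound of Lemma~\ref{lem:cutwidth} can be improved.

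\begin{lemma}\label{lem:planar}
If the support graph of a minimal solution is planar, then it has no $60kd\times60kd$ grid minor.
\end{lemma}

The proof is given in Section~\ref{sec:grid}. We first derive the algorithm.

\begin{restated}{thm:planar}
DSND can be solved in time $2^{O(k^2d\log(d+1))}\cdot n^{O(kd)}$ on planar directed graphs.
\end{restated}
\begin{proof}
A planar graph with no $m\times m$ grid minor has treewidth at most $6m$~\cite{RST}. By Lemma~\ref{lem:planar}, we may apply Lemma~\ref{lem:dp} with $w=360kd$.
\end{proof}

As in~\cite{CFHM}, only the solution has to be planar. The same running time holds on any input graph in which some optimum solution has a planar support graph.

\subsection{Proof of Lemma~\ref{lem:planar}}\label{sec:grid}

Let $x$ be a minimal solution with planar support graph $M$. By (T1), for each edge $e$ of $M$ we may fix an index $i$ and an $i$-tight set $S_e$ that $e$ leaves. We call $i$ the \emph{owner} of $e$. By (T2), an edge owned by $j$ carries at least one unit of $f_j$.

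The first claim says that inside a subgraph, a tight cut is small in terms of the owners present in that subgraph, however many other pairs use its edges.

\begin{claim}\label{clm:owners}
Let $H$ be a subgraph of $M$ whose edges have at most $p$ distinct owners, and let $e\in E(H)$. Then fewer than $2dp$ edges of $H$ have exactly one end in $S_e$.
\end{claim}
\begin{proof}
Let $i$ be the owner of $e$. At most $d$ edges of $M$ leave $S_e$. By (T2), no edge owned by $i$ enters $S_e$. For each other owner $j$, inequality~\eqref{eq:conservation} gives $f_j(\delta^-(S_e))\le2d$, so at most $2d$ edges owned by $j$ enter $S_e$. The total is at most $d+2d(p-1)$.
\end{proof}

Suppose the lemma fails. Choose the least positive integer $p$ for which $M$ contains a model $H$ of the $60dp\times60dp$ grid whose edges have at most $p$ owners. Such a $p$ exists, since $p=k$ qualifies.

A \emph{square} is a subgrid formed by $m\ge3$ consecutive rows and $m$ consecutive columns. Its \emph{interior} is the subgrid that remains when its perimeter is removed. For a square $R$, let $Z(R)$ be the union of the branch sets of its perimeter. This set is connected in $H$. Let $U(R)$ be the vertex set of the component of $M-Z(R)$ that contains the branch sets of the interior of $R$.

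\begin{claim}\label{clm:regions}
If $R$ and $R'$ are disjoint squares, then $U(R)\cap U(R')=\emptyset$. If the square $R'$ lies in the interior of $R$, then $U(R')\subseteq U(R)$.
\end{claim}
\begin{proof}
We first show that $U(R)$ meets no branch set outside $R$. Otherwise, take a shortest undirected path in $U(R)$ from a branch set of the interior of $R$ to a branch set outside $R$. Its internal vertices lie in no branch set. So $M$ has a minor consisting of the grid and one more edge, which joins an interior vertex of $R$ to a vertex outside $R$. The grid is a subdivision of a $3$-connected planar graph, and so has a unique embedding in the sphere. These two vertices share no face of it, which contradicts the planarity of $M$.

Now let $R$ and $R'$ be disjoint. The connected set $U(R)$ avoids $Z(R')$, so if it met $U(R')$ it would be contained in $U(R')$. This is impossible, because $U(R')$ meets no branch set of $R$.

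Finally, let $R'$ lie in the interior of $R$. Then $U(R')$ is connected, avoids $Z(R)$, and contains a branch set of the interior of $R$. Hence $U(R')\subseteq U(R)$.
\end{proof}

Partition the grid into $25$ squares of side $12dp$. By Claim~\ref{clm:regions}, their sets $U(\cdot)$ are disjoint. Each owner has two terminals. So for one of these squares $R$, at most $2p/25$ of the owners of edges of $H$ have a terminal in $U(R)$.

Let $R_0=R$, and let $R_{a+1}$ be the interior of $R_a$. We call $R_{2dp}$ the \emph{core}. It has side $8dp$.

\begin{claim}\label{clm:core}
If $e$ is an edge in the model of the core, then its owner has a terminal in $U(R)$.
\end{claim}
\begin{proof}
Let $i$ be the owner of $e$, and suppose $s_i,t_i\notin U(R)$. One of the paths of $f_i$ uses $e$, and by (T2) this path never enters $S_e$. Thus its part from $s_i$ to the tail of $e$ lies in $S_e$, and its part from the head of $e$ to $t_i$ lies outside $S_e$.

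Let $0\le a<2dp$. Both ends of $e$ lie in $U(R_a)$, and $U(R_a)\subseteq U(R)$. So each of the two parts joins a vertex of $U(R_a)$ to a vertex outside it, and must meet $Z(R_a)$. Hence $Z(R_a)$ has a vertex in $S_e$ and a vertex outside $S_e$. Since $Z(R_a)$ is connected in $H$, some edge of $H$ inside $Z(R_a)$ has exactly one end in $S_e$. The $2dp$ sets $Z(R_a)$ are disjoint, which contradicts Claim~\ref{clm:owners}.
\end{proof}

Let $p'$ be the number of owners of edges in the model of the core. By Claim~\ref{clm:core} and the choice of $R$, we have $1\le p'\le2p/25$. In particular $60dp'\le8dp$, so the core contains a $60dp'\times60dp'$ grid whose model has at most $p'$ owners. As $p'<p$, this contradicts the choice of $p$ and proves Lemma~\ref{lem:planar}.\qed

\section{Tight lower bound for DSND on planar DAGs}

In this section we prove Theorem~\ref{thm:lower}. We use the following properties of the construction in~\cite[Section~7]{CFHM}, composed with the standard reduction from $N$-\textsc{Clique} to $N\times N$ \textsc{Grid Tiling}~\cite[Theorem~14.28]{Book}.

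\begin{theorem}[\cite{CFHM}]\label{thm:source}
Given an instance of $N$-\textsc{Clique}, one can construct in polynomial time an integer $B$ and a plane acyclic graph $G_0$ with polynomially bounded nonnegative integer weights, such that the following hold.
\begin{enumerate}
\item The outer face contains distinct vertices $a_1,\dots,a_N,\ b'_1,\dots,b'_N,\ b_N,\dots,b_1,\ a'_N,\dots,a'_1$ in this cyclic order.
\item For $j<i$, there is no $a_i\leadsto b_j$ path and no $a'_i\leadsto b'_j$ path.
\item The \textsc{Clique} instance has a solution if and only if $G_0$ has a subgraph of weight at most $B$ that contains an $a_i\leadsto b_i$ path and an $a'_i\leadsto b'_i$ path for every $i\in[N]$.
\end{enumerate}
\end{theorem}

In that construction the vertices $a_i,b_i,a'_i,b'_i$ lie on the left, right, top and bottom sides of a grid. Property~2 holds because no path moves to a higher row or to a column further left.

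\subsection{Construction of the DSND instance}

Let $N=gd$, and split $[N]$ into $g$ blocks $I_1,\dots,I_g$ of $d$ consecutive indices. We attach a gadget to each of the four sides $z\in\{a,b,a',b'\}$. All new edges have weight $0$ unless stated otherwise.
\begin{itemize}
\item Add a directed path $p^z_1,q^z_1,p^z_2,q^z_2,\dots,p^z_N,q^z_N$. Each edge $(p^z_i,q^z_i)$ has weight $B+1$ and is called the \emph{$i$-th gate} of side $z$.
\item Add vertices $\sigma^z_1,\dots,\sigma^z_g$.
\item If $z\in\{a,a'\}$, add the edges $(\sigma^z_h,p^z_i)$ and $(q^z_i,z_i)$ for all $h\in[g]$ and $i\in I_h$.
\item If $z\in\{b,b'\}$, add the edges $(z_i,p^z_i)$ and $(q^z_i,\sigma^z_h)$ for all $h\in[g]$ and $i\in I_h$.
\end{itemize}
The resulting graph $G$ is acyclic. It is also planar: draw each new path alongside its side of $G_0$, with the vertices $\sigma^z_h$ beyond the path.

Costs are linear. The $2g+4$ demands are $(p^z_1,q^z_N,1)$ for each side $z$, together with $(\sigma^a_h,\sigma^b_h,d)$ and $(\sigma^{a'}_h,\sigma^{b'}_h,d)$ for each $h\in[g]$. Let
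\[
B^*=4N(B+1)+B .
\]

\subsection{\textsc{Clique} has a solution $\Rightarrow$ DSND has a solution of cost $\le B^*$}

\begin{lemma}\label{lem:forward}
If the \textsc{Clique} instance has a solution, then the DSND instance has a solution of cost at most $B^*$.
\end{lemma}
\begin{proof}
Take one copy of the subgraph given by Property~3, and one copy of every new edge. The cost is at most $B^*$, and the four unit demands are met.

For $j<i$, an $a_i\leadsto b_i$ path and an $a_j\leadsto b_j$ path are vertex-disjoint, since otherwise $a_i$ would reach $b_j$. For $i\in I_h$, extend the $a_i\leadsto b_i$ path through the $i$-th gates of sides $a$ and $b$. This gives $d$ edge-disjoint $\sigma^a_h\leadsto\sigma^b_h$ paths. The same argument applies to sides $a'$ and $b'$.
\end{proof}

\subsection{DSND has a solution of cost $\le B^*$ $\Rightarrow$ \textsc{Clique} has a solution}

\begin{lemma}\label{lem:backward}
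If the DSND instance has a solution of cost at most $B^*$, then the \textsc{Clique} instance has a solution.
\end{lemma}
\begin{proof}
For each side $z$, the only $p^z_1\leadsto q^z_N$ path in $G$ is the added path. So all $4N$ gates are bought. The remaining budget is $B$. Hence no gate is bought twice, and the edges bought in $G_0$ have weight at most $B$.

Fix $h\in[g]$ and consider $d$ edge-disjoint $\sigma^a_h\leadsto\sigma^b_h$ paths. The first gate of each path is on side $a$ and has its index in $I_h$. The last gate is on side $b$ and also has its index in $I_h$. Each gate has a single copy, so mapping the index of the first gate to that of the last gate defines a permutation $\pi$ of $I_h$.

The path with first gate $i$ enters $G_0$ at some $a_{i'}$ and leaves it at some $b_{j'}$. The orientation of the added paths and Property~2 give
\[
i\le i'\le j'\le\pi(i).
\]
A permutation with $\pi(i)\ge i$ for all $i$ is the identity, so $i'=j'=i$. Thus the edges bought in $G_0$ contain an $a_i\leadsto b_i$ path for every $i$. In the same way they contain an $a'_i\leadsto b'_i$ path for every $i$. Property~3 completes the proof.
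\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{restated}{thm:lower}
For all positive integers $g$ and $d$, $(gd)$-\textsc{Clique} reduces in polynomial time to DSND on a planar acyclic graph with $2g+4$ pairs, maximum demand $d$, and linear costs with polynomially bounded integer weights. Consequently, an $f(k,d)\cdot n^{o(kd)}$ algorithm for planar DSND would give an $f'(p)\cdot n^{o(p)}$ algorithm for $p$-\textsc{Clique}.
\end{restated}
\begin{proof}
The construction adds $O(N)$ vertices and edges to $G_0$, and it is correct by Lemmas~\ref{lem:forward} and~\ref{lem:backward}. With $k=2g+4$ and $p=gd$ we have $kd\le6p$, which gives the second statement.
\end{proof}

\appendix

\section{Vertex costs}

Theorem~\ref{thm:general} also covers the version in which copies of vertices are bought, and the paths of each pair must be internally vertex-disjoint. Replace each vertex $v$ by an edge $(v^-,v^+)$ that carries the cost function of $v$. Replace each edge $(u,v)$ by an edge $(u^+,v^-)$ of cost zero, and each demand by $(s_i^+,t_i^-,d_i)$. A copy of $(v^-,v^+)$ then plays the role of a copy of $v$ used as an internal vertex.

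\section{Treewidth, cutwidth and minors}\label{app:defs}

A \emph{tree decomposition} of a graph assigns a bag of vertices to each node of a tree. Both ends of each edge must lie in a common bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. Its width is the largest bag size minus one, and the \emph{treewidth} is the least possible width.

A graph has \emph{cutwidth} at most $w$ if its vertices have an order $v_1,\dots,v_n$ in which at most $w$ edges have exactly one end in any given prefix. Such a graph has treewidth at most $w$. Indeed, arrange $n$ bags in a path, and let the $j$-th bag consist of $v_j$ and all earlier vertices with a neighbor among $v_j,\dots,v_n$.

A \emph{model} of a graph $\Gamma$ in $M$ is a subgraph of $M$ consisting of vertex-disjoint trees, one for each vertex of $\Gamma$, and one edge joining the corresponding trees for each edge of $\Gamma$. The vertex sets of the trees are the \emph{branch sets}. The graph $\Gamma$ is a \emph{minor} of $M$ if it has a model in $M$.

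\end{document}
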